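# Wasserstein minimizing movements without curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,d,m)$ be a complete separable metric measure space and let $p,q\in(1,\infty)$ be conjugate exponents. We prove that the Jordan–Kinderlehrer–Otto (JKO) scheme for an internal energy $\int U(\rho)\,dm$ in the $p$-Wasserstein space converges, in total variation and in $W_p$, to an $L^1$-contraction semigroup for the doubly nonlinear equation $\partial_t\rho=\Delta_q h(\rho)$. The only further assumption on the space is a growth condition that makes the scheme well defined. No curvature bound, doubling property, Poincaré inequality, local compactness or displacement convexity is needed. The steps may be inexact, provided that their total error tends to zero. As a consequence, geodesically semiconvex internal energies have unique $W_p$-gradient flows for every $p$. In particular, the $q$-heat flow is identified with the Rényi entropy flow in the whole range $1<q<\infty$.

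## 1. Introduction

### 1.1 Setting

Throughout, $(X,d)$ is complete and separable, and $m\ne0$ is a Borel measure that is finite on bounded sets. Fix $o\in X$ and write $|x|=d(o,x)$. Let $1<p<\infty$ and $q=p/(p-1)$. We write $\mathcal M_p$ for the finite positive measures with finite $p$-th moment, $\mathcal P_p$ for the probability measures among them, and $\|\cdot\|$ for the total variation norm.

Let $U\in C^2(0,\infty)$ with $U''>0$. Put
$$U(0)=U(0+),\qquad \ell=U'(\infty),\qquad U^*(t)=\sup_{r\ge0}\,(rt-U(r)).$$
Both $U(0)$ and $\ell$ may be $+\infty$. We always assume one of the following:

* **(A1)** $\int(1+|x|^p)\,dm<\infty$.
* **(A2)** $U(0)=0$ and $\int U^*\big(-C_0(1+|x|^p)\big)\,dm<\infty$ for some $C_0>0$.

Condition (A1) holds on every bounded space. Condition (A2) holds on every space when $U(r)=r^\gamma$ with $\gamma>1$. For $U(r)=r\log r$ it is the usual condition $\int e^{-C_0|x|^p}dm<\infty$.

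**The scheme.** For $\nu=\rho m+\nu^s\in\mathcal M_p$ with $\nu^s\perp m$, set
$$\mathcal U(\nu)=\int U(\rho)\,dm+\ell\,\nu^s(X),$$
with $\infty\cdot0=0$. For $\mu,\nu\in\mathcal P_p$, set
$$\mathcal C_\tau(\nu,\mu)=\frac{W_p^p(\nu,\mu)}{p\tau^{p-1}},\qquad V_\tau(\mu)=\inf_{\nu\in\mathcal P_p}\{\mathcal U(\nu)+\mathcal C_\tau(\nu,\mu)\}.$$
The infimum is finite for small $\tau$ (Lemma 4). The *error* of a step from $\mu$ to $\nu$ is
$$\mathcal U(\nu)+\mathcal C_\tau(\nu,\mu)-V_\tau(\mu)\ge0.$$

Let $T>0$ and $N=\lfloor T/\tau\rfloor$. An *approximate JKO scheme* from $\mu_0$ on $[0,T]$ is a family $(\mu_k^\tau)_{0\le k\le N}$ in $\mathcal P_p$ with $\mu^\tau_0=\mu_0$, whose step errors $\varepsilon_k^\tau$ satisfy
$$\sum_{k<N}\varepsilon^\tau_k\to0\qquad(\tau\to0).$$
We write $\mu^\tau(t)=\mu^\tau_{\lfloor t/\tau\rfloor}$. Approximate schemes always exist. The usual JKO scheme is the case $\varepsilon_k^\tau=0$.

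**The equation.** For a Lipschitz function $g$, let $\operatorname{lip}g(x)=\limsup_{y\to x}|g(y)-g(x)|/d(x,y)$, with value $0$ at isolated points. The $q$-Cheeger energy $\operatorname{Ch}$ is the lower semicontinuous envelope in $L^2(m)$ of
$$\mathcal E(g)=\frac1q\int(\operatorname{lip}g)^q\,dm,\qquad g\text{ Lipschitz with bounded support}.$$
By truncation and cutoff, allowing all Lipschitz $g\in L^2$ gives the same envelope. The functional $\operatorname{Ch}$ is convex and has dense domain. The $q$-Laplacian is $-\partial\operatorname{Ch}$, and the $q$-heat flow is the $L^2$-gradient flow of $\operatorname{Ch}$.

Define $h$, up to a constant, by
$$h'(r)=r^{p-1}U''(r).$$
The equation $\partial_t\rho=\Delta_qh(\rho)$ may be degenerate or singular at $\rho=0$. As is classical for such equations [Va], we lift the datum by a constant $a>0$ and then let $a\downarrow0$. Put $h_a(v)=h(a+v)-h(a)$. The implicit Euler step for $v=\rho-a$ is
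$$v+\lambda\,\partial\operatorname{Ch}(h_a(v))\ni f.\tag{1}$$

### 1.2 Results

**Theorem 1 (convergence).**

(a) *For $a,\lambda>0$ and $f\in L^1_+\cap L^\infty$, equation (1) has a unique solution $v=G_\lambda f\in L^1_+\cap L^\infty$. The mild solution $S^a_tf=\lim_n(G_{t/n})^nf$ exists in $L^1$, and $S^a$ extends to a continuous semigroup of contractions of $L^1_+$. For every probability density $\rho_0$, the limit*
$$S_t\rho_0=\lim_{a\downarrow0}S^a_t\rho_0$$
*exists in $L^1$, locally uniformly in $t$, and is a probability density. Thus $S$ is a continuous semigroup of $L^1$-contractions on probability densities.*

(b) *Let $\mu_0=\rho_0m\in\mathcal P_p$ with $\mathcal U(\mu_0)<\infty$. Every approximate JKO scheme from $\mu_0$ satisfies*
$$\lim_{\tau\to0}\ \sup_{t\le T}\Big(\|\mu^\tau(t)-(S_t\rho_0)m\|+W_p\big(\mu^\tau(t),(S_t\rho_0)m\big)\Big)=0.$$
*If $m(X)<\infty$, convergence in total variation holds also when $\mathcal U(\mu_0)=\infty$.*

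Let $|\partial\mathcal U|$ be the descending slope of $\mathcal U$ in $(\mathcal P_p,W_p)$. A *gradient flow* from $\mu_0$ is a locally absolutely continuous curve $(\nu_t)_{t\ge0}$ in $\mathcal P_p$ with $\nu_0=\mu_0$ and
$$\mathcal U(\nu_t)+\frac1p\int_0^t|\dot\nu_s|^p\,ds+\frac1q\int_0^t|\partial\mathcal U|^q(\nu_s)\,ds\le\mathcal U(\mu_0)\qquad(t\ge0).\tag{2}$$
We call $\mathcal U$ *$K$-convex* if any two measures of finite energy are joined by a $W_p$-geodesic along which
$$\mathcal U(\nu_t)\le(1-t)\,\mathcal U(\nu_0)+t\,\mathcal U(\nu_1)-\tfrac K2t(1-t)W_p^2(\nu_0,\nu_1).$$

**Theorem 2 (uniqueness and identification).** *Suppose that $\mathcal U$ is $K$-convex for some $K\in\mathbb R$. From every $\mu_0=\rho_0m\in\mathcal P_p$ of finite energy there is exactly one gradient flow, namely $\nu_t=(S_t\rho_0)m$. It satisfies (2) with equality.*

Uniqueness holds among all curves of measures, including those with singular parts.

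**Corollary 3 (the $q$-heat flow).** *Let*
$$U(r)=\frac{r^{3-p}-r}{(3-p)(2-p)}\quad(p\ne2,3),\qquad U(r)=r\log r\quad(p=2),\qquad U(r)=-\log r\quad(p=3).$$
*Assume:*

* *nothing further, if $p<2$;*
* *$\int e^{-C|x|^2}dm<\infty$ for some $C$, if $p=2$;*
* *$\int(1+|x|)^{-p(3-p)/(p-2)}dm<\infty$, if $2<p<3$;*
* *(A1), if $p\ge3$.*

*Let $\rho_0m\in\mathcal P_p$ have finite energy, with $\rho_0\in L^2$. Then every approximate JKO scheme converges to the $q$-heat flow of $\rho_0$, in the sense of Theorem 1(b). If $\mathcal U$ is $K$-convex, the $q$-heat flow is its unique gradient flow from $\rho_0m$.*

### 1.3 Previous results and what is new

*Euclidean domains.* The scheme was introduced in [JKO]. The case $p\ne2$ is due to Otto [Ot] and Agueh [Ag]. Caillet and Santambrogio [CS] treat general $U$ on bounded convex domains. They prove subsequential convergence to a weak solution, with an additional integrability hypothesis on $\rho_0$ when McCann's condition fails.

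*The case $p=2$.* Ambrosio, Gigli and Savaré [AGS2] identify the heat flow with the entropy flow on metric measure spaces where the slope of the entropy is lower semicontinuous. This covers $CD(K,\infty)$ spaces. Nonlinear diffusions under Riemannian curvature-dimension conditions are treated in [AMS]. Smooth non-convex Riemannian domains are treated in [LiS] and [CFM].

*Metric spaces with $p\neq2$.* Kell [Ke] shows that the $q$-heat flow is a gradient flow of the Rényi entropy. He assumes $K$-convexity and $q>(1+\sqrt5)/2$, and for $q<2$ also compactness and Ahlfors regularity. He obtains uniqueness for $q\ge2$. The uniqueness proofs in [AGS2] and [Ke] use Gigli's argument [Gi]. That argument needs $|\partial\mathcal U|^q$ to be convex under linear interpolation, which is not available for $q<2$ or for general $U$.

To our knowledge, Theorem 1 is new in this generality even for $p=2$ and $U(r)=r\log r$. On the domains of [CS] it gives strong convergence of the whole family for every $L^1$ datum. Theorem 2 removes the linear convexity hypothesis. Corollary 3 settles the uniqueness case $q<2$ left open in [Ke] and removes the restrictions on $q$, compactness and Ahlfors regularity. An example in Section 8 shows that, on general spaces, the limit in Theorem 1 need not satisfy (2). So Theorem 1 cannot be obtained by identifying solutions of (2).

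### 1.4 Method

An exact JKO step is an $L^1$-contraction. This was discovered by Jacobs, Kim and Tong [JKT], and extended to compact metric spaces by Léger and Sylvestre [LS]. We include a short proof in our setting. Following the product formula method of Crandall–Liggett [CL] and Brezis–Pazy [BP], we then reduce convergence to a stationary problem.

There are two new ingredients.

1. Proposition 7 identifies the limit of the stationary problem without compactness. It uses the Hopf–Lax semigroup, whose role in metric Sobolev calculus goes back to Kuwada's lemma and [AGS2, AGS3].
2. Lemma 9 is an averaged contraction estimate that is *linear* in the error of a step, so errors can be summed over all steps.

Theorem 2 follows because a suitably sampled gradient flow is an approximate scheme. This point of view is related to the reverse approximation of Fleißner and Savaré [FS].

## 2. Preliminaries

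Write
$$c_s(x,y)=\frac{d(x,y)^p}{ps^{p-1}},\qquad Q_s\varphi(y)=\inf_x\{\varphi(x)+c_s(x,y)\},$$
and abbreviate $c=c_\tau$, $Q=Q_\tau$. The function $Q\varphi$ is upper semicontinuous and $Q\varphi\le\varphi$. In every transport plan, $x$ is the variable of the new measure and $y$ that of the old one.

We use the following standard facts.

**(F1)** For $\mu,\nu\in\mathcal M_p$ of equal mass, an optimal plan for $c$ exists. Its cost, still denoted $\mathcal C_\tau(\nu,\mu)$, equals $\sup_{\xi\in C_b}\{\int Q\xi\,d\mu-\int\xi\,d\nu\}$. On $\mathcal P_p$ we have $W_p^p(\mu,\nu)\le2^{p-1}\int|x|^p\,d|\mu-\nu|$. See [Vi, Theorems 4.1, 5.10, 6.15].

**(F2)** Let $\zeta$ be bounded and Lipschitz. Then $Q_s\zeta(y)$ is jointly continuous, Lipschitz in $y$ and nonincreasing in $s$. For every $y$ and almost every $s>0$,
$$\partial_sQ_s\zeta(y)\le-\tfrac1q(\operatorname{lip}Q_s\zeta)^q(y).$$
This holds in every metric space [AGS3, Section 3].

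**(F3)** For a finite reference measure, $\mathcal U$ is convex and narrowly lower semicontinuous on finite positive measures [LMS, Section 2].

**(F4)** If a functional $\mathcal U$ is lower semicontinuous and $K$-convex, then its slope is a lower semicontinuous strong upper gradient, and
$$\mathcal U(\mu)-\mathcal U(\nu)\le|\partial\mathcal U|(\mu)\,W_p(\mu,\nu)+\tfrac{|K|}2W_p^2(\mu,\nu).$$
See [AGS1, Theorem 2.4.9, Corollary 2.4.10].

### The Fenchel gap

On $(-\infty,\ell)$ the function $U^*$ is $C^1$. Its derivative $R$ is the inverse of $U'$, extended by $0$ below $U'(0+)$. For $r\ge0$ and real $t\le\ell$,
$$D(r,t):=U(r)+U^*(t)-rt=\int_{-\infty}^{\ell}\Big[(r-R(s))_+-(r-R(s))1_{\{s<t\}}\Big]ds,\tag{3}$$
and the integrand is nonnegative. Indeed, the convex function $n(s)=U^*(s)-rs$ has infimum $-U(r)$, and the integral equals $\int_{-\infty}^t(n')_++\int_t^\ell(n')_-=n(t)-\inf n$.

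Let $\varphi\le\ell$ be continuous, with $|\varphi|\le C(1+|x|^p)$ and $U^*(\varphi)\in L^1(m)$. Put
$$\mathcal D(\nu,\varphi):=\int D(\rho,\varphi)\,dm+\int(\ell-\varphi)\,d\nu^s=\mathcal U(\nu)+\int U^*(\varphi)\,dm-\int\varphi\,d\nu.$$

Let $\varphi_0=-C_0(1+|x|^p)$, with $C_0>0$ so large that $-C_0<\ell$. Under either (A1) or (A2) we have $U^*(\varphi_0)\in L^1(m)$. Hence $\mathcal U$ is well defined, and
$$\mathcal U(\nu)\ge-C-C_0\int(1+|x|^p)\,d\nu.\tag{4}$$
Apply (F3) to $\chi m$ and $\chi\nu$, for continuous cutoffs $\chi\uparrow1$ of bounded support. This shows that $\mathcal D(\cdot,\varphi_0)$ is a supremum of convex, narrowly lower semicontinuous functionals. So $\mathcal U$ is convex on $\mathcal M_p$ and lower semicontinuous on $(\mathcal P_p,W_p)$.

Call $\varphi$ *admissible* if it is as above and also $|Q\varphi|\le C(1+|x|^p)$.

**Lemma 4 (almost optimal potentials).** *For all small $\tau$, $V_\tau$ is finite on $\mathcal P_p$. Suppose the step from $\mu$ to $\nu$ has error $\varepsilon<\varepsilon'$, and let $\pi$ be an optimal plan between $\nu$ and $\mu$. Then there is an admissible $\varphi$ with*
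$$\mathcal D(\nu,\varphi)+\int e\,d\pi\le\varepsilon',\qquad e(x,y):=\varphi(x)+c(x,y)-Q\varphi(y)\ge0.\tag{5}$$

*Proof.* For $\kappa\ge1/4$ and $\mu\in\mathcal M_p$, let $V^\kappa(\mu)$ be the infimum of $\mathcal U(\nu)+\kappa\,\mathcal C_\tau(\nu,\mu)$ over $\nu$ with the same mass as $\mu$. By (4), $V^\kappa>-\infty$ for small $\tau$. If $\mu\ne0$ then $V^\kappa(\mu)<\infty$: test with a multiple of $m$ under (A1), or of its restriction to a ball under (A2). The function $\kappa\mapsto V^\kappa(\mu)$ is concave, hence continuous at $\kappa=1$.

The left side of (5) equals
$$\mathcal U(\nu)+\mathcal C_\tau(\nu,\mu)-\Big(\int Q\varphi\,d\mu-\int U^*(\varphi)\,dm\Big).$$
So it suffices to show that the supremum of the bracket over admissible $\varphi$ is at least $V^1(\mu)$.

Fix $\kappa\in(1/2,1)$. There is $C_\kappa$, depending also on $\tau$, such that
$$\kappa c(x,y')\le c(x,y)+C_\kappa d(y,y')^p.\tag{6}$$
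Let $\mu'=\sum_{i=1}^nw_i\delta_{y_i}\in\mathcal P_p$ with all $w_i>0$. As a function of the weights, $V^\kappa$ is convex on $[0,\infty)^n$ and finite in the interior. Let $(\psi_i)$ be a subgradient at $(w_i)$, and put $\varphi=\max_i(\psi_i-\kappa c(\cdot,y_i))$. Minimizing over all weights gives
$$V^\kappa(\mu')-\sum_iw_i\psi_i=\inf_{\tilde\nu\in\mathcal M_p}\Big\{\mathcal U(\tilde\nu)-\int\varphi\,d\tilde\nu\Big\}.$$
This infimum is finite, and $\mathcal U(\tilde\nu+t\delta_x)\le\mathcal U(\tilde\nu)+t\ell$. Hence $\varphi\le\ell$ everywhere.

The infimum equals $-\int U^*(\varphi)\,dm$. One inequality is Fenchel's. For the other, fix a density $\bar\rho$ of finite energy and enumerate the positive rationals as $r_1,r_2,\dots$. On $\{|x|\le j\}$, replace $\bar\rho(x)$ by the value among $\bar\rho(x),r_1,\dots,r_j$ that minimizes $U(r)-r\varphi(x)$. Then use monotone convergence as $j\to\infty$.

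By (6), $Q\varphi(y)\ge\psi_i-C_\kappa d(y,y_i)^p$ for every $i$. So $\varphi$ is admissible. Using (6) once more,
$$\int Q\varphi\,d\mu-\int U^*(\varphi)\,dm\ge V^\kappa(\mu')-C_\kappa W_p^p(\mu,\mu')\ge V^{\kappa^2}(\mu)-2C_\kappa W_p^p(\mu,\mu').$$
Let $\mu'\to\mu$, and then $\kappa\to1$. ∎

### A priori bounds

For $\mu$ of finite energy put $\mathcal I_\tau(\mu)=(\mathcal U(\mu)-V_\tau(\mu))/\tau\ge0$. For any sequence $(\mu_k)$ of finite energy, the definition of the errors gives
$$\sum_{k<n}\varepsilon_k=\mathcal U(\mu_n)-\mathcal U(\mu_0)+\sum_{k<n}\mathcal C_\tau(\mu_{k+1},\mu_k)+\tau\sum_{k<n}\mathcal I_\tau(\mu_k).\tag{7}$$

**Lemma 5.** *For an approximate scheme with $\mathcal U(\mu_0)<\infty$, the quantities $\max_k\int|x|^pd\mu_k^\tau$ and $\sum_{k<N}\mathcal C_\tau(\mu^\tau_{k+1},\mu^\tau_k)$ stay bounded as $\tau\to0$.*

*Proof.* Let $M_k=\int|x|^pd\mu_k$. By (7) and (4), $\sum_{k<n}\mathcal C_\tau(\mu_{k+1},\mu_k)\le C+C_0M_n$. By the triangle inequality, convexity and Young's inequality,
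$$M_{k+1}-M_k\le pM_{k+1}^{1/q}W_p(\mu_{k+1},\mu_k)\le\frac{\mathcal C_\tau(\mu_{k+1},\mu_k)}{2C_0}+C\tau M_{k+1}.$$
Summing gives $M_n\le C+C\tau\sum_{k\le n}M_k$. The discrete Gronwall lemma finishes the proof. ∎

## 3. The lifted step

In Sections 3–5 we fix $a,b>0$ and put $\alpha=U'(a)$, $\beta=U'(a+b)$. We also fix arbitrary radii $r_\tau\to\infty$ and set
$$B=B_\tau=\{|x|\le r_\tau\},\qquad\mathcal K_\tau=\{f\in L^1:\ 0\le f\le b,\ f=0\text{ outside }B\}.$$
The *contact set* of a function $\zeta$ is
$$\Gamma_\zeta=\{(x,y):Q\zeta(y)=\zeta(x)+c(x,y)\}.$$
For every function $\varphi$,
$$Q\varphi(y)-Q\zeta(y)\le\varphi(x)-\zeta(x)\qquad\text{on }\Gamma_\zeta.\tag{8}$$

**Lemma 6.** *Let $f\in\mathcal K_\tau$. There are a Lipschitz function $\zeta:X\to[\alpha,\beta]$ and a plan $\gamma$ concentrated on $\Gamma_\zeta$, with first marginal $R(\zeta)m|_B$ and second marginal $(a+f)m|_B$. The function $Jf=(R(\zeta)-a)1_B$ is determined almost everywhere by $f$. The map $J:\mathcal K_\tau\to\mathcal K_\tau$ preserves integrals and is an $L^1$-contraction.*

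*Proof.* Put $u=a+f$. We maximize $\int_B(uQ\zeta-U^*(\zeta))\,dm$ over $\zeta\in C_b(X)$ with $\sup\zeta<\ell$. We have
$$Q\zeta-Q(\zeta\wedge\beta)\le(\zeta-\beta)_+,\qquad Q(\zeta\vee\alpha)-Q\zeta\ge(\alpha-\zeta)_+.$$
Since $R(\alpha)\le u\le R(\beta)$, truncating $\zeta$ to $[\alpha,\beta]$ does not decrease the functional. Neither does then replacing $\zeta$ by
$$\alpha\vee\sup_y\,\big(Q\zeta(y)-c(\cdot,y)\big),$$
because this function is at most $\zeta$ and has the same $Q$-transform.

The functions so obtained are equi-Lipschitz. Since $X$ is separable, a maximizing sequence has a subsequence $\zeta_j$ converging pointwise to a Lipschitz function $\zeta$. As $\limsup Q\zeta_j\le Q\zeta$, Fatou's lemma shows that $\zeta$ is a maximizer.

Let $\sigma=R(\zeta)$ and $\xi\in C_b$. Compare $\zeta$ with $\zeta+t(\xi-\zeta)$, use the concavity of $Q$, and let $t\downarrow0$. This gives
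$$\int_B(uQ\xi-\sigma\xi)\,dm\le\int_B(uQ\zeta-\sigma\zeta)\,dm.$$
Taking $\xi=\zeta\pm1$ shows that $\sigma m|_B$ and $um|_B$ have equal mass. By (F1), an optimal plan between them is concentrated on $\Gamma_\zeta$.

Now let $(\zeta_i,\gamma_i)$ be as in the statement for data $f_i$, $i=1,2$. Put $E=\{\zeta_1>\zeta_2\}$ and $F=\{Q\zeta_1>Q\zeta_2\}$. By (8), $x\in E$ implies $y\in F$ on $\Gamma_{\zeta_1}$, and $y\in F$ implies $x\in E$ on $\Gamma_{\zeta_2}$. Therefore
$$\int_B(\sigma_1-\sigma_2)_+\,dm=\int_{B\cap E}(\sigma_1-\sigma_2)\,dm\le\int_{B\cap F}(u_1-u_2)\,dm\le\int(f_1-f_2)_+\,dm.$$
This proves uniqueness and the contraction property. ∎

For $\lambda>\tau$ put $\theta=\tau/\lambda$. By Banach's fixed point theorem, for $f\in\mathcal K_\tau$ the equation
$$v=J\big((1-\theta)v+\theta f\big)\tag{9}$$
has a unique solution $v=G^\tau_\lambda f\in\mathcal K_\tau$. It follows from (9) that $G_\lambda^\tau$ preserves integrals and is an $L^1$-contraction.

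## 4. Convergence of resolvents

**Proposition 7.** *Let $f\in L^1$ with $0\le f\le b$. Then (1) has a unique solution $G_\lambda f$ in $L^1_+\cap L^\infty$, and $G_\lambda f\le b$. If $f_\tau\in\mathcal K_\tau$ is bounded in $L^1$ and $f_\tau\to f$ in $L^2$, then $G^\tau_\lambda f_\tau\to G_\lambda f$ in $L^2$.*

*Proof.* Uniqueness follows because $\partial\operatorname{Ch}$ is monotone and $h_a$ is strictly increasing. We prove existence and convergence together. One possible choice of data is $f_\tau=f1_{B_\tau}$.

Let $v_\tau=G^\tau_\lambda f_\tau$ and $z_\tau=h_a(v_\tau)$. Both are bounded in $L^1\cap L^\infty$. Let $(\zeta,\gamma)$ be given by Lemma 6 for the step (9). On $B$, the marginals of $\gamma$ have densities
$$\sigma=R(\zeta)=a+v_\tau,\qquad u=\sigma+\theta(f_\tau-v_\tau)\ge(1-\theta)\sigma.$$
So for every bounded Borel function $g$,
$$\int\frac{g(y)-g(x)}{\tau}\,d\gamma=\frac1\lambda\int g\,(f_\tau-v_\tau)\,dm.\tag{10}$$

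Define $H(t)=h(R(t))-h(a)$ on $[\alpha,\beta]$. Then $H'=R^{p-1}$, so $H$ is increasing and convex. Also $z_\tau=H(\zeta)1_B$. Set
$$I=\frac1p\int\sigma(x)^{p-1}\Big(\frac{d(x,y)}{\tau}\Big)^pd\gamma,\qquad P=\frac1\tau\int_B\big(H(\zeta)-H(Q\zeta)\big)u\,dm.$$
Both numbers are nonnegative.

**Step 1: testing with the solution.** On $\Gamma_\zeta$, convexity of $H$ gives
$$H(Q\zeta(y))-H(\zeta(x))\ge\sigma(x)^{p-1}c(x,y).$$
Taking $g=H(\zeta)$ in (10), we get
$$P+I\le\frac1\lambda\int z_\tau(f_\tau-v_\tau)\,dm\le C.\tag{11}$$

For $0<s<\tau$ we have $u\ge(1-\theta)R(\zeta)\ge(1-\theta)R(Q_s\zeta)$. Since $(p-1)q=p$, (F2) yields
$$-u\,\partial_sH(Q_s\zeta)\ge\frac{1-\theta}{q}R(Q_s\zeta)^p(\operatorname{lip}Q_s\zeta)^q=\frac{1-\theta}{q}\big(\operatorname{lip}H(Q_s\zeta)\big)^q.$$
Integrate over $B\times(0,\tau)$. For some $s\in(0,\tau)$, the Lipschitz function $\tilde g=H(Q_s\zeta)$ therefore satisfies
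$$\frac1q\int_B(\operatorname{lip}\tilde g)^q\,dm\le\frac P{1-\theta}.$$
Moreover $0\le\tilde g\le z_\tau$ on $B$. Since $u\ge a$, we also have $\int_B(z_\tau-\tilde g)\,dm\le\tau P/a$.

Let $g_\tau=(1-|x|/r_\tau)_+\,\tilde g$. Then $\operatorname{lip}g_\tau\le(\operatorname{lip}\tilde g+z_\tau/r_\tau)1_B$. Since $P$ is bounded, $z_\tau$ is bounded in $L^q$, and $f\in L^1\cap L^\infty$, we obtain
$$\operatorname{Ch}(g_\tau)\le P+o(1),\qquad0\le g_\tau\le z_\tau,\qquad\int f(z_\tau-g_\tau)\,dm\to0.\tag{12}$$

**Step 2: testing with a Lipschitz function.** Let $g$ be Lipschitz with bounded support, and put
$$L_\eta(x)=\sup_{0<d(x,y)<\eta}\frac{|g(y)-g(x)|}{d(x,y)},\qquad\sup\emptyset=0.$$
Where $d=d(x,y)<\eta$, Young's inequality gives
$$\frac{g(y)-g(x)}\tau\le\frac{L_\eta(x)^q}{q\,\sigma(x)}+\frac{\sigma(x)^{p-1}}p\Big(\frac d\tau\Big)^p.$$
Where $d\ge\eta$, the left side is at most $\operatorname{Lip}(g)(\tau/\eta)^{p-1}(d/\tau)^p$. The $\gamma$-integral of this bound tends to $0$, by (11) and $\sigma\ge a$. Finally, $L_\eta\downarrow\operatorname{lip}g$ in $L^q(m)$ as $\eta\downarrow0$. So (10) gives
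$$\frac1\lambda\int g(f_\tau-v_\tau)\,dm\le\mathcal E(g)+I+o(1).$$
Add this to (11). The term $I$ cancels. Using (12) and $f_\tau\to f$ in $L^2$, we arrive at
$$\lambda\operatorname{Ch}(g_\tau)+\int(g-z_\tau)(f-v_\tau)\,dm\le\lambda\,\mathcal E(g)+o(1).\tag{13}$$

**Step 3: strong convergence.** Choose $\Psi\in C^2(\mathbb R)$ with
$$\Psi(0)=0,\qquad\Psi'=h_a^{-1}\text{ on }[0,h_a(b)],\qquad0<c_0\le\Psi''\le C.$$
The functional
$$\mathcal F(g)=\lambda\operatorname{Ch}(g)+\int(\Psi(g)-fg)\,dm$$
is lower semicontinuous and uniformly convex on $L^2$. It has a unique minimizer $g_*$, and every minimizing sequence converges to $g_*$ in $L^2$.

Since $\Psi'(z_\tau)=v_\tau$ and $0\le g_\tau\le z_\tau$, convexity gives
$$\Psi(z_\tau)-fz_\tau\le\Psi(g)-fg+(g-z_\tau)(f-v_\tau),\qquad\Psi(g_\tau)+\frac{c_0}2(z_\tau-g_\tau)^2\le\Psi(z_\tau).$$
Together with (12) and (13), these imply
$$\limsup_{\tau\to0}\Big(\mathcal F(g_\tau)+\frac{c_0}2\|z_\tau-g_\tau\|_2^2\Big)\le\lambda\,\mathcal E(g)+\int(\Psi(g)-fg)\,dm.$$
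By the definition of $\operatorname{Ch}$, the infimum of the right side over $g$ is $\min\mathcal F$. Hence $g_\tau\to g_*$ and $z_\tau\to g_*$ in $L^2$.

It follows that $v_\tau\to v:=\Psi'(g_*)$ in $L^2$. We have $0\le v\le b$ and $h_a(v)=g_*$, and $v\in L^1$ by Fatou's lemma. The optimality condition for $g_*$ is (1). ∎

We record two consequences. First, taking $f_\tau=f1_{B_\tau}$ and using Fatou's lemma shows that $G_\lambda$ is an $L^1$-contraction and that $\int G_\lambda f\le\int f$. Second,
$$G_\lambda f\to f\quad\text{in }L^1\text{ as }\lambda\to0.\tag{14}$$
Indeed, $\operatorname{Ch}$ has dense domain. So, as $\lambda\to0$, the functions $g_*$ form a minimizing family for $\int(\Psi(g)-fg)\,dm$, and they converge in $L^2$ to $h_a(f)$. Thus $G_\lambda f\to f$ in $L^2$. Positivity and the bound on the integrals give (14).

## 5. The lifted semigroup

Fix $f\in L^1$ with $0\le f\le b$, and fix $\lambda_0>0$. Put
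$$v_0=G_{\lambda_0}f,\qquad v_0^\tau=G^\tau_{\lambda_0}(f1_B),\qquad v^\tau_k=J^kv_0^\tau,\qquad M=2\|f\|_1/\lambda_0.$$
By (9) and the contraction property of $J$,
$$\|v^\tau_{k+1}-v^\tau_k\|_1\le\|Jv_0^\tau-v_0^\tau\|_1\le M\tau.\tag{15}$$

**Proposition 8.** *The semigroup $S^a$ of Theorem 1(a) exists and does not increase integrals. For every Borel set $A$ with $m(A)<\infty$,*
$$\sup_{t\le T}\|v^\tau_{\lfloor t/\tau\rfloor}-S^a_tv_0\|_{L^1(A)}\to0.$$

*Proof.* Let $d_{k,n}=\|v_k^\tau-(G^\tau_\lambda)^nv^\tau_0\|_1$. By (15), $d_{k,0}\le Mk\tau$. By (9), $d_{0,1}\le(1-\theta)d_{0,1}+M\tau$, and so $d_{0,n}\le Mn\lambda$. Again by (9),
$$d_{k,n}\le(1-\theta)d_{k-1,n}+\theta d_{k-1,n-1}.$$
The numbers $b_{k,n}=(n\lambda-k\tau)^2+\lambda k\tau$ satisfy
$$(1-\theta)b_{k-1,n}+\theta b_{k-1,n-1}=b_{k,n}-\tau^2.$$
Induction and concavity of the square root give
$$d_{k,n}\le M\sqrt{(n\lambda-k\tau)^2+\lambda k\tau}.\tag{16}$$

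By Proposition 7, $(G^\tau_\lambda)^nv_0^\tau\to G_\lambda^nv_0$ in $L^2$ for each $n$. Apply (16) to $(\lambda,n)$ and to $(\lambda',n')$, let $k\tau\to t$, and use Fatou's lemma:
$$\|G^n_\lambda v_0-G_{\lambda'}^{n'}v_0\|_1\le M\sqrt{(n\lambda-t)^2+\lambda t}+M\sqrt{(n'\lambda'-t)^2+\lambda't}.$$
So $G_\lambda^nv_0$ has an $L^1$-limit $S^a_tv_0$ as $\lambda\to0$ and $n\lambda\to t$, and
$$\|G^n_\lambda v_0-S^a_tv_0\|_1\le M\sqrt{(n\lambda-t)^2+\lambda t}.\tag{17}$$
In particular, $t\mapsto S_t^av_0$ is $M$-Lipschitz.

By (14), such functions $v_0$ are dense in $L^1_+$ as $b,f,\lambda_0$ vary. The maps $G_\lambda$ do not depend on $b$, and they extend to contractions of $L^1_+$. Hence the limit exists on all of $L^1_+$. It defines a continuous semigroup of contractions that does not increase integrals.

Finally, take $n=\lfloor t/\lambda\rfloor$ in (16) and (17). For fixed $\lambda$ only finitely many $n$ occur, and $L^2$-convergence implies $L^1(A)$-convergence. So the $\limsup$ of the quantity in the statement is at most $2M\sqrt{\lambda^2+\lambda T}$. Let $\lambda\to0$. ∎

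## 6. Inexact steps and convergence in total variation

An inexact step does not satisfy the $L^1$-contraction estimate. We recover the estimate, with an error linear in $\varepsilon$, by averaging over vertical translates of the comparison potential.

**Lemma 9.** *Let $\delta>0$ with $\beta+\delta<\ell$, and let $\zeta:X\to[\alpha,\beta]$ be continuous. For $s\in[0,\delta]$, let $\gamma_s$ be a measurable family of plans concentrated on $\Gamma_\zeta$, with first marginal $\hat\nu_s=R(\zeta+s)m|_B$ and second marginal $\hat\mu_s$. If the step from $\mu$ to $\nu$ has error $\varepsilon$, then*
$$\int_0^\delta\|(\nu-\hat\nu_s)_+\|\,ds\le\int_0^\delta\|(\mu-\hat\mu_s)_+\|\,ds+\varepsilon+\delta\,\nu(X\setminus B).$$

*Proof.* Take $\varepsilon'>\varepsilon$ and $\varphi,\pi,e$ as in Lemma 4. Put
$$E_s=\{\varphi>\zeta+s\},\qquad F_s=\{Q\varphi>Q\zeta+s\}.$$
By (8), $\hat\mu_s(F_s)\le\hat\nu_s(E_s)$. For all $x,y$,
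$$\varphi(x)-\zeta(x)\le Q\varphi(y)-Q\zeta(y)+e(x,y).$$
So the set of $s$ with $x\in E_s$ and $y\notin F_s$ has length at most $e(x,y)$. Integrating against $\pi$ gives
$$\int_0^\delta(\nu-\hat\nu_s)(E_s)\,ds\le\int_0^\delta(\mu-\hat\mu_s)(F_s)\,ds+\int e\,d\pi.\tag{18}$$

Write $\nu=\rho m+\nu^{\mathrm{sing}}$. The difference $\|(\nu-\hat\nu_s)_+\|-(\nu-\hat\nu_s)(E_s)$ is at most
$$\int_B\Big[(\rho-R(\zeta+s))_+-(\rho-R(\zeta+s))1_{\{\zeta+s<\varphi\}}\Big]dm+\nu^{\mathrm{sing}}(\varphi\le\zeta+s)+\nu(X\setminus B).$$
Integrate over $s\in[0,\delta]$. By (3), the first term contributes at most $\int D(\rho,\varphi)\,dm$. Since $\zeta+\delta<\ell$, the second contributes at most $\int(\ell-\varphi)\,d\nu^{\mathrm{sing}}$. These two bounds sum to $\mathcal D(\nu,\varphi)$. Combine this with (18) and (5), and let $\varepsilon'\downarrow\varepsilon$. ∎

### Proof of Theorem 1, except for convergence in $W_p$

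Let $(\mu_k^\tau)$ be an approximate scheme from $\mu_0=\rho_0m\in\mathcal P_p$. Assume that $\mathcal U(\mu_0)<\infty$ or $m(X)<\infty$. Choose $r_\tau\to\infty$ so fast that
$$\sum_{k\le N}\mu^\tau_k(X\setminus B_\tau)\to0.$$
Fix $a,b,f,\lambda_0$, and let $v^\tau_k$ be as in Section 5. Put $\sigma_k=a+v_k^\tau$ on $B$. Let $(\zeta_{k+1},\gamma_k)$ be the pair from Lemma 6 for the datum $v_k^\tau$, so that $\sigma_{k+1}=R(\zeta_{k+1})$ on $B$.

**Step 1: translates of the lifted scheme are almost exact.** For $r\in[a,a+b]$ and $0\le s\le\delta$, define
$$\Phi_s(r)=R(U'(r)+s),\qquad\kappa_s(r)=\Phi_s(r)/r.$$
Since $U\in C^2$ and $U''>0$, we have $\kappa_s\to1$ in $C^1[a,a+b]$ as $s\to0$. Thus $\omega(\delta):=\sup_{s\le\delta}\operatorname{Lip}(\kappa_s)\to0$ as $\delta\to0$. Take $\delta$ so small that $r\le\Phi_s(r)\le r+a$.

The plan $\kappa_s(\sigma_{k+1}(x))\gamma_k$ is concentrated on $\Gamma_{\zeta_{k+1}}$. Its first marginal is
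$$\Phi_s(\sigma_{k+1})m|_B=R(\zeta_{k+1}+s)m|_B.$$
Call its second marginal $\hat\mu_{k,s}$. Comparing with the plan $\kappa_s(\sigma_k(y))\gamma_k$ gives
$$\|\hat\mu_{k,s}-\Phi_s(\sigma_k)m|_B\|\le\omega(\delta)\int|\sigma_{k+1}(x)-\sigma_k(y)|\,d\gamma_k.$$
On the contact set, $\zeta_{k+1}(y)\ge Q\zeta_{k+1}(y)\ge\zeta_{k+1}(x)$, and so $\sigma_{k+1}(y)\ge\sigma_{k+1}(x)$. Hence the last integral is at most
$$\int_B\sigma_{k+1}(\sigma_k-\sigma_{k+1})\,dm+\int_B|\sigma_{k+1}-\sigma_k|\,\sigma_k\,dm\le2(a+b)M\tau,$$
by (15).

**Step 2: summing the errors.** Put
$$\Lambda_k=\frac1\delta\int_0^\delta\big\|\big(\mu^\tau_k-\Phi_s(\sigma_k)m|_B\big)_+\big\|\,ds.$$
Lemma 9 and Step 1 give
$$\Lambda_{k+1}\le\Lambda_k+2(a+b)M\omega(\delta)\tau+\varepsilon^\tau_k/\delta+\mu^\tau_{k+1}(X\setminus B).$$
We have $\Lambda_k\ge\|(\mu_k^\tau-(v_k^\tau+2a)m)_+\|$. We also have $\Lambda_0\le\|(\rho_0-v_0^\tau)_+\|_1$, which tends to $\|(\rho_0-v_0)_+\|_1$ by dominated convergence. Sum over $k$, let $\tau\to0$, and then let $\delta\to0$:
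$$\limsup_{\tau\to0}\max_{k\le N}\big\|\big(\mu_k^\tau-(v_k^\tau+2a)m\big)_+\big\|\le\|\rho_0-v_0\|_1.$$

Let $m(A)<\infty$, and put $\epsilon(A)=\limsup_\tau\max_k\mu_k^\tau(X\setminus A)$. By Proposition 8 and the contraction property of $S^a$,
$$\limsup_{\tau\to0}\sup_{t\le T}\big\|\big(\mu^\tau(t)-(S^a_t\rho_0)m\big)_+\big\|\le2a\,m(A)+\epsilon(A)+2\|\rho_0-v_0\|_1.$$
By (14), the last term can be made arbitrarily small by the choice of $b,f,\lambda_0$. Since $\int S_t^a\rho_0\,dm\le1$, the full norm is at most twice the norm of the positive part. Hence
$$\limsup_{\tau\to0}\sup_{t\le T}\|\mu^\tau(t)-(S^a_t\rho_0)m\|\le\eta(a):=\inf_A\big(4a\,m(A)+2\epsilon(A)\big).\tag{19}$$

**Step 3: removing the lift.** We have $\eta(a)\to0$ as $a\to0$. If $m$ is finite, take $A=X$. Otherwise take large balls and use Lemma 5. By (19),
$$\sup_{t\le T}\|S^a_t\rho_0-S^{a'}_t\rho_0\|_1\le\eta(a)+\eta(a').$$
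So $S_t\rho_0$ exists, and $\mu^\tau(t)\to(S_t\rho_0)m$ in total variation, uniformly on $[0,T]$. In particular, $S_t\rho_0$ has mass one.

Approximate schemes always exist. So the argument applies to every bounded probability density of bounded support, because if $m(X)=\infty$ then (A2) holds and such a density has finite energy. These densities are dense among probability densities, and the maps $S_t^a$ are contractions. This proves part (a). ∎

## 7. Convergence in $W_p$

Assume $\mathcal U(\mu_0)<\infty$, and write $\mu_t=(S_t\rho_0)m$. Lemma 5 and Hölder's inequality give
$$W_p(\mu^\tau_j,\mu^\tau_k)\le C(|k-j|\tau)^{1/q}.$$
By lower semicontinuity, $(\mu_t)_{t\le T}$ is a continuous curve in $\mathcal P_p$. Its $p$-th moments are therefore uniformly integrable. Convergence in total variation then gives
$$\lim_{r\to\infty}\limsup_{\tau\to0}\max_k\ r^p\mu_k^\tau(|x|>r)=0.\tag{20}$$
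Put $w(x)=(|x|-r)_+^p$. Since $|x|^p\le(2r)^p+2^pw(x)$, by (F1) it suffices to prove
$$\lim_{r\to\infty}\limsup_{\tau\to0}\max_k\int w\,d\mu_k^\tau=0.\tag{21}$$

Fix $L\in(-C_0,\ell)$. Let $C_1=2+2^{p+1}C_0$ and $\zeta=L-C_1w$. Define
$$D^+(\rho,t)=\int_t^\ell(\rho-R(s))_+\,ds,\qquad\Theta(\nu)=\int D^+(\rho,\zeta)\,dm+\int(\ell-\zeta)\,d\nu^s.$$

**Growth of $\Theta$ in one step.** Let $\varphi$ be admissible. The number $Z=\int(U^*(\varphi)-U^*(\zeta))_+\,dm$ is finite, because $U^*(\zeta)$ is integrable under (A1) and nonnegative under (A2). Restricting the integral in (3) to $s>\zeta$ shows that, for every $\nu\in\mathcal P_p$,
$$0\le\Theta(\nu)-\int(\varphi-\zeta)_+\,d\nu+Z\le\mathcal D(\nu,\varphi).\tag{22}$$
Take $\varphi,\pi,e$ from Lemma 4 for the step from $\mu_k^\tau$ to $\mu^\tau_{k+1}$. Since $\varphi(x)-\zeta(x)\le\varphi(y)-Q\zeta(y)+e(x,y)$,
$$(\varphi-\zeta)_+(x)\le(\varphi-\zeta)_+(y)+(\zeta-Q\zeta)(y)+e(x,y).$$

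For $0<\vartheta<1$, convexity gives
$$w(x)\le(1-\vartheta)^{1-p}w(y)+\vartheta^{1-p}d(x,y)^p.$$
The choice $\vartheta=(pC_1)^{1/(p-1)}\tau$ yields $\zeta-Q\zeta\le C\tau w$ for small $\tau$, with $C$ independent of $r$ and $L$. Integrate against $\pi$, and use (22) and (5):
$$\Theta(\mu^\tau_{k+1})\le\Theta(\mu^\tau_k)+C\tau\int w\,d\mu^\tau_k+\varepsilon^\tau_k.\tag{23}$$

**$\Theta$ controls the tail.** We have $D^+(\rho,\zeta)\ge w\,(\rho-R(\zeta+w))$ and $\ell-\zeta\ge w$. Hence
$$\int w\,d\nu\le\Theta(\nu)+r^p\nu(|x|>r)+\int_{|x|\ge2r}wR(\zeta+w)\,dm.\tag{24}$$
The last integral tends to $0$ as $r\to\infty$. Under (A1), its integrand is at most $|x|^pR(L)$. Under (A2), it is at most $U^*(\zeta+2w)$, by convexity and $U^*\ge0$. By the choice of $C_1$, this is at most $U^*(\varphi_0)$ on $\{|x|\ge2r\}$ once $r$ is large.

**Conclusion.** Initially,
$$\Theta(\mu_0)\le\int D^+(\rho_0,L)\,dm+C_1\int w\,d\mu_0.$$
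By (20), (23), (24) and the discrete Gronwall lemma,
$$\limsup_{r\to\infty}\limsup_{\tau\to0}\max_k\int w\,d\mu^\tau_k\le e^{CT}\int D^+(\rho_0,L)\,dm.$$
Now $D^+(\rho_0,L)\le D(\rho_0,\varphi_0)\in L^1(m)$, and $D^+(\rho_0,L)\to0$ pointwise as $L\uparrow\ell$. This proves (21) and completes the proof of Theorem 1. ∎

## 8. Gradient flows

### Proof of Theorem 2

**Existence.** We first show that if $\mu^\tau\to\mu$ in $W_p$, and all these measures have finite energy, then
$$\liminf_{\tau\to0}\mathcal I_\tau(\mu^\tau)\ge\tfrac1q|\partial\mathcal U|^q(\mu).\tag{25}$$
Fix $\nu\ne\mu$ of finite energy and a number $s>0$. Test $V_\tau(\mu^\tau)$ with the point at distance $\tau s$ from $\mu^\tau$ on a geodesic to $\nu$ along which $\mathcal U$ is $K$-convex. By lower semicontinuity of $\mathcal U$,
$$\liminf_{\tau\to0}\mathcal I_\tau(\mu^\tau)\ge s\left(\frac{\mathcal U(\mu)-\mathcal U(\nu)}{W_p(\mu,\nu)}-\frac{|K|}2W_p(\mu,\nu)\right)-\frac{s^p}p.$$
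Taking the supremum over $\nu$ and $s$, and recalling that $\mathcal I_\tau\ge0$, gives (25).

Take any approximate scheme on $[0,T]$. By Theorem 1 it converges in $W_p$ to $\mu_t=(S_t\rho_0)m$. By Lemma 5, the discrete speeds $W_p(\mu^\tau_{k+1},\mu_k^\tau)/\tau$, viewed as step functions, are bounded in $L^p(0,T)$. Any weak limit of them bounds the metric speed of $\mu_t$. So $\mu_t$ is absolutely continuous, and
$$\frac1p\int_0^T|\dot\mu_t|^p\,dt\le\liminf_{\tau\to0}\sum_{k<N}\mathcal C_\tau(\mu^\tau_{k+1},\mu_k^\tau).$$
Pass to the limit in (7) with $n=N$, using lower semicontinuity of $\mathcal U$, (25) and Fatou's lemma. This gives (2) at the arbitrary time $T$. Equality holds because the slope is a strong upper gradient.

**Uniqueness.** Let $(\nu_t)$ be a gradient flow from $\mu_0$. On $[0,T]$ it is bounded in $\mathcal P_p$, and $\mathcal U(\nu_t)\le\mathcal U(\mu_0)$. By (4), for small $\tau$, every $\nu$ with $\mathcal U(\nu)+\mathcal C_\tau(\nu,\nu_t)\le\mathcal U(\nu_t)$ satisfies
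$$W_p(\nu,\nu_t)\le C\tau^{1/q},$$
with $C$ independent of $t\le T$. Only such $\nu$ matter in the definition of $V_\tau(\nu_t)$. Lower semicontinuity of $\mathcal U$ therefore gives $\tau\,\mathcal I_\tau(\mu_0)\to0$. Moreover, (F4) and Young's inequality give
$$\mathcal I_\tau(\nu_t)\le F_\tau(t):=\frac1q\big(|\partial\mathcal U|(\nu_t)+C|K|\tau^{1/q}\big)^q.$$
By (2), $F_\tau\to\frac1q|\partial\mathcal U|^q(\nu_t)$ in $L^1(0,T)$.

By averaging, choose $s\in(0,\tau)$ such that
$$\tau\sum_{j=0}^{N-2}F_\tau(s+j\tau)\le\int_0^{(N-1)\tau}F_\tau\,dt.$$
Put $t_0=0$, $t_k=s+(k-1)\tau$ for $1\le k\le N$, and $\mu_k^\tau=\nu_{t_k}$. Since $t_{k+1}-t_k\le\tau$, Hölder's inequality gives
$$\mathcal C_\tau(\mu^\tau_{k+1},\mu^\tau_k)\le\frac1p\int_{t_k}^{t_{k+1}}|\dot\nu_t|^p\,dt.$$
By (7) and (2),
$$\sum_{k<N}\varepsilon^\tau_k\le\mathcal U(\nu_{t_N})-\mathcal U(\mu_0)+\int_0^{t_N}\Big(\frac1p|\dot\nu_t|^p+F_\tau(t)\Big)dt+\tau\,\mathcal I_\tau(\mu_0)\le o(1).$$
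So $(\mu^\tau_k)$ is an approximate JKO scheme. It converges to $(S_t\rho_0)m$ by Theorem 1, and to $\nu_t$ by continuity. Hence $\nu_t=(S_t\rho_0)m$. ∎

### Proof of Corollary 3

We first check the growth condition, which concerns $U^*(t)$ as $t\to-\infty$.

* For $p<2$, $U^*(t)=0$ for all sufficiently negative $t$.
* For $p=2$, $U^*(t)=e^{t-1}$.
* For $2<p<3$, $U^*(t)$ is comparable to $|t|^{-(3-p)/(p-2)}$.

So (A2) holds for $p<3$, and (A1) is assumed for $p\ge3$.

In all cases $U''(r)=r^{1-p}$. Hence $h_a(v)=v$ for every $a$, and $G_\lambda=(\mathrm{Id}+\lambda\,\partial\operatorname{Ch})^{-1}$. By the exponential formula for gradient flows of convex functionals in Hilbert space [Br], $S^a_t$ is the $q$-heat flow on $L^1_+\cap L^\infty$. By truncation and the contraction properties in $L^1$ and $L^2$, the same holds on $L^1_+\cap L^2$. Now apply Theorems 1 and 2. ∎

### Convexity cannot be dropped from Theorem 2

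Let
$$X=\{0\}\cup\{2^{-n},\ 2^{-n}+4^{-n}:n\ge1\}\subset\mathbb R,$$
and let $m$ give mass $2^{-n-1}$ to each point of the $n$-th pair. Almost every point is isolated, so $\operatorname{Ch}\equiv0$ and $S_t$ is the identity.

Let $\rho_0$ take the values $1/2$ and $3/2$ on each pair. Equalizing the $n$-th pair lowers $\mathcal U$ by a fixed positive multiple of $2^{-n}$, and moves the measure by at most $4^{-n}$ in $W_p$. Thus $|\partial\mathcal U|(\rho_0m)=\infty$. By Theorem 1, every approximate scheme converges to the constant curve $\rho_0m$. This curve violates (2) for every $t>0$.

## References

[Ag] M. Agueh, *Existence of solutions to degenerate parabolic equations via the Monge–Kantorovich theory*, Adv. Differential Equations 10 (2005).

[AGS1] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

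[AGS2] L. Ambrosio, N. Gigli, G. Savaré, *Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below*, Invent. Math. 195 (2014).

[AGS3] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013).

[AMS] L. Ambrosio, A. Mondino, G. Savaré, *Nonlinear diffusion equations and curvature conditions in metric measure spaces*, Mem. Amer. Math. Soc. 262 (2019).

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BP] H. Brezis, A. Pazy, *Convergence and approximation of semigroups of nonlinear operators in Banach spaces*, J. Funct. Anal. 9 (1972).

[CS] T. Caillet, F. Santambrogio, *Doubly nonlinear diffusive PDEs: new existence results via generalized Wasserstein gradient flows*, arXiv:2402.02882.

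[CFM] J.-B. Casteras, M. Flaim, L. Monsaingeon, *Entropy and Fisher information in non-convex domains: one chain to rule them all*, arXiv:2512.05826.

[CL] M. Crandall, T. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971).

[FS] F. Fleißner, G. Savaré, *Reverse approximation of gradient flows as minimizing movements: a conjecture by De Giorgi*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

[Gi] N. Gigli, *On the heat flow on metric measure spaces: existence, uniqueness and stability*, Calc. Var. Partial Differential Equations 39 (2010).

[JKT] M. Jacobs, I. Kim, J. Tong, *The $L^1$-contraction principle in optimal transport*, arXiv:2006.09557.

[JKO] R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998).

[Ke] M. Kell, *$q$-heat flow and the gradient flow of the Renyi entropy in the $p$-Wasserstein space*, arXiv:1401.0840.

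[LS] F. Léger, M. Sylvestre, *A synthetic approach to comparison principles for variational problems, with applications to optimal transport*, arXiv:2506.18884.

[LiS] J. Lierl, K.-T. Sturm, *Neumann heat flow and gradient flow for the entropy on non-convex domains*, Calc. Var. Partial Differential Equations 57 (2018).

[LMS] M. Liero, A. Mielke, G. Savaré, *Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures*, Invent. Math. 211 (2018).

[Ot] F. Otto, *Doubly degenerate diffusion equations as steepest descent*, preprint, 1996.

[Va] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.

[Vi] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
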